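# A short proof of the asymptotic formula in Waring's problem with shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biggs proved the asymptotic formula in Waring's problem with shifts for $k\ge4$ and $s\ge k^2+(3k-1)/4$. We give a short proof that covers the larger range $k\ge3$, $s\ge k^2+1$. Its only deep input is Vinogradov's mean value theorem, in the same form that Biggs uses. A rescaling argument turns major arcs into minor arcs for a shorter sum. This removes the need for pointwise bounds of Weyl type, for complete exponential sums, and for Freeman's variant of the Davenport–Heilbronn method.

## 1. Introduction

Fix $\eta>0$ and $\theta_1,\dots,\theta_s\in(0,1)$, with $\theta_1$ irrational. Let $N(\tau)$ be the number of solutions in positive integers of
$$
|(x_1-\theta_1)^k+\dots+(x_s-\theta_s)^k-\tau|<\eta .
$$

**Theorem.** *Let $k\ge3$ and $s\ge k^2+1$. Then, as $\tau\to\infty$,*
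$$
N(\tau)=2\eta\,C\,\tau^{s/k-1}+o(\tau^{s/k-1}),\qquad C=\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)} .
$$

**Previous results.** Chow proved this formula for $k=3$, $s\ge11$ in [5], and for $k\ge4$, $s\ge 2k^2-2k+3$ in [6]. Biggs [1] observed that the theorem of Bourgain, Demeter and Guth [3] improves the latter condition to $s\ge k^2+k+1$. She then proved the formula for
$$
k\ge4,\qquad s\ge k^2+(3k-1)/4 .
$$
Assuming a shifted version of Hua's lemma, she also reached $k^2+k/2+O(\sqrt k)$ variables. I know of no later improvement or simplification. For the unshifted problem, $k^2-k+O(\sqrt k)$ variables suffice [2]; we do not pursue that refinement.

**What is new.** The Theorem contains Biggs's theorem and needs fewer variables. For $k=3,4,5,6$ it needs $10,17,26,37$, in place of the previous $11,19,29,41$.

The main contribution, however, is the simpler proof. Besides Vinogradov's mean value theorem and a minor arc estimate derived from it, the proof in [1] uses:

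- Freeman's method [7], with a slowly growing cut-off and kernels that vary with $\tau$;
- Baker's theorem on simultaneous approximation to the coefficients of a large Weyl sum;
- the approximation of a Weyl sum by a complete sum times an oscillatory integral, with bounds for both;
- two superimposed arc dissections, subdivided again by the size of a Weyl sum;
- Chow's evaluation of the major arc.

We use none of these. We take the supremum of the Weyl sum over all lower-order coefficients, and prove one minor arc estimate for it (Lemma 1). This supremum satisfies an exact scaling inequality. Applied at shorter lengths, the same estimate therefore controls all but a bounded number of arcs in each unit interval (Lemma 2). On the remaining arcs, dominated convergence suffices.

**Sources of the ideas.** Averaging over translates and applying the large sieve is a standard form of Vinogradov's method [10, Chapter 5]. The idea of retaining the integration over the leading coefficient is due to Wooley [12], and is also the basis of [1]. Suprema of Weyl sums over some of their coefficients are studied in [14].

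Brüdern and Wooley [4, Lemma 2.3 and §5] rescale arcs by a $k$th power in the setting of smooth Weyl sums, with a precursor in work of Liu and Zhao [8]. In [4] the scaling factor comes from factorising the variable. Here it comes from splitting the variable into residue classes, which costs nothing once the supremum has been taken.

## 2. Tools and notation

Write $e(z)=e^{2\pi iz}$, and let $\|z\|$ be the distance from $z$ to the nearest integer. Throughout,
$$
k\ge3,\qquad s\ge k^2+1,\qquad t=k(k+1)/2 .
$$
Implied constants may depend on $k$, $s$ and $\varepsilon$. Apart from Bertrand's postulate and basic analysis, we use three results.

**Vinogradov's mean value theorem** ([3] for $k\ge4$, [13] for $k=3$). Let $J(X)$ be the number of integer solutions of
$$
x_1^j+\dots+x_t^j=y_1^j+\dots+y_t^j\quad(1\le j\le k),\qquad 1\le x_i,y_i\le X .
$$
Then $J(X)\ll X^{t+\varepsilon}$ for every $\varepsilon>0$.

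**The large sieve** [9]. If $0<\Delta\le1$ and the real numbers $\gamma_y$ satisfy $\|\gamma_y-\gamma_{y'}\|\ge\Delta$ for $y\ne y'$, then for all complex $c_n$,
$$
\sum_y\Big|\sum_{1\le n\le M}c_ne(n\gamma_y)\Big|^2\le(M+\Delta^{-1})\sum_{1\le n\le M}|c_n|^2 .
$$

**Weyl's equidistribution theorem** [11]. If a fixed real polynomial $\phi$ has an irrational coefficient other than its constant term, then $\sum_{1\le x\le M}e(\phi(x))=o(M)$ as $M\to\infty$.

### The maximal sum

For real $X\ge1$ put
$$
F_X(\alpha)=\frac1X\,\sup_{u,\phi}\Big|\sum_{u<x\le u+X}e(\phi(x))\Big| ,
$$
where $u$ runs over $\mathbb R$ and $\phi$ runs over real polynomials of the form $\alpha x^k+(\text{terms of lower degree})$. Then $0\le F_X\le2$, and $F_X$ has period $1$. It is a supremum of continuous functions of $\alpha$, so it is measurable.

For every integer $p$ with $1\le p\le P$, we have the scaling inequality
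$$
F_P(\alpha)\le F_{P/p}(p^k\alpha). \tag{1}
$$
To see this, split a sum of length $P$ into the $p$ classes $x=pz+b$ with $0\le b<p$. In each class, $z$ runs over the integers in a half-open interval of length $P/p$, and the coefficient of $z^k$ in $\phi(pz+b)$ is $p^k\alpha$. Each class thus contributes at most $(P/p)F_{P/p}(p^k\alpha)$ in absolute value.

### Arcs

For a reduced fraction $a/q$ put
$$
A_{a/q}(X,Q)=\{\alpha:|q\alpha-a|\le QX^{-k}\}.
$$
Let $\mathfrak M(X,Q)$ be the union of these arcs over all reduced fractions with $1\le q\le Q$, and let $\mathfrak m(X,Q)$ be its complement. Both sets have period $1$. In Sections 3 and 4 we regard them as subsets of $\mathbb R/\mathbb Z$.

Cancelling common factors shows that
$$
\|q\alpha\|>QX^{-k}\qquad\text{for all }\alpha\in\mathfrak m(X,Q)\text{ and }1\le q\le Q. \tag{2}
$$
Distinct centres $a/q$ and $a'/q'$ are at least $1/(qq')$ apart, while the radii of their arcs sum to at most $2Q^2X^{-k}/(qq')$. Hence
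$$
\text{the arcs of }\mathfrak M(X,Q)\text{ are pairwise disjoint if }X^k>2Q^2. \tag{3}
$$

## 3. The minor arcs

**Lemma 1.** *There is $\delta=\delta(k)>0$ such that, for $X\ge1$,*
$$
\int_{\mathfrak m(X,X)}F_X(\alpha)^s\,d\alpha\ll X^{-k-\delta}.
$$

*Proof.* We may assume $X\ge k^k$. Put $Y=X^{1-1/k}$, so that $1\le Y\le X/k$. Fix $\alpha\in\mathfrak m(X,X)$, and let
$$
S=\sum_{u<x\le u+X}e(\phi(x))
$$
be one of the sums in the definition of $F_X(\alpha)$. After translating $x$ by an integer, we may assume $0\le u<1$.

For integers $1\le y\le Y$ put
$$
S_y=\sum_{1\le x\le X}e(\phi(x+y)).
$$
Then $|S-S_y|\le2Y$. Averaging over $y$ gives
$$
|S|^{2t}\ll Y^{2t}+Y^{-1}\sum_{y}|S_y|^{2t}. \tag{4}
$$

The coefficient of $x^{k-1}$ in $\phi(x+y)$ is $\gamma_y=\gamma_0+k\alpha y$, where $\gamma_0$ is the corresponding coefficient of $\phi$. Since $k|y-y'|\le X$, it follows from (2) that
$$
\|\gamma_y-\gamma_{y'}\|>X^{1-k}\qquad(y\ne y').
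$$

For $\mathbf h\in\mathbb Z^{k-2}$ and $n\in\mathbb Z$, let $c_{\mathbf h,n}(\alpha)$ be the sum of $e(\alpha(x_1^k+\dots+x_t^k))$ over the integers $1\le x_1,\dots,x_t\le X$ satisfying
$$
\sum_i x_i^j=h_j\quad(1\le j\le k-2),\qquad \sum_i x_i^{k-1}=n .
$$
Expanding $S_y^t$ and grouping its terms, we get
$$
|S_y|^t\le\sum_{\mathbf h}\Big|\sum_n c_{\mathbf h,n}(\alpha)e(n\gamma_y)\Big| .
$$
Only $O(X^{(k-1)(k-2)/2})$ vectors $\mathbf h$ occur, and $1\le n\le tX^{k-1}$. Cauchy's inequality in $\mathbf h$, followed by the large sieve for each $\mathbf h$, gives
$$
\sum_y|S_y|^{2t}\ll X^{(k-1)(k-2)/2}\,X^{k-1}\,W(\alpha)=X^{t-k}W(\alpha),
$$
where $W(\alpha)=\sum_{\mathbf h,n}|c_{\mathbf h,n}(\alpha)|^2$.

The function $W$ does not depend on $u$ or $\phi$. Taking the supremum in (4), we therefore obtain
$$
F_X(\alpha)^{2t}\ll (Y/X)^{2t}+Y^{-1}X^{-t-k}W(\alpha)\qquad(\alpha\in\mathfrak m(X,X)).
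$$
Here $(Y/X)^{2t}=X^{-k-1}$. By orthogonality, $\int_0^1W(\alpha)\,d\alpha=J(X)\ll X^{t+\varepsilon}$. Hence
$$
\int_{\mathfrak m(X,X)}F_X(\alpha)^{k^2+k}\,d\alpha\ll X^{-(k+1-1/k)+\varepsilon}.
$$
Finally,
$$
\Big(k+1-\frac1k\Big)\frac{k^2+1}{k^2+k}=k+\frac{k-1}{k^2(k+1)}>k .
$$
Hölder's inequality now proves the lemma for $s=k^2+1$, on taking $\varepsilon$ small. Larger $s$ follow from $F_X\le2$. ∎

## 4. Rescaling

The next estimate contains no factor $P^\varepsilon$. This will allow us to keep $Q$ fixed while $P\to\infty$.

**Lemma 2.** *There is an absolute constant $Q_0\ge1$ such that, for $Q_0\le Q\le P$,*
$$
\int_{\mathfrak m(P,Q)}F_P(\alpha)^s\,d\alpha\ll P^{-k}Q^{-3\delta/4}.
$$

*Proof.* Put $E(Q)=\mathfrak M(P,2Q)\setminus\mathfrak M(P,Q)$. The set $\mathfrak m(P,Q)$ is covered by $\mathfrak m(P,P)$ and the sets $E(2^jQ)$ with $j\ge0$ and $2^jQ\le P$. Lemma 1 handles $\mathfrak m(P,P)$. By summing a geometric series, it therefore suffices to prove
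$$
\int_{E(Q)}F_P(\alpha)^s\,d\alpha\ll P^{-k}Q^{-3\delta/4}\qquad(Q_0\le Q\le P). \tag{5}
$$

Let $D=PQ^{-3/4}$, so that $D\ge Q^{1/4}$. By Bertrand's postulate, choose a prime in each of the intervals
$$
(D,2D],\quad(2D,4D],\quad(4D,8D],\quad(8D,16D].
$$
Their product exceeds $64D^4>2Q$, so no $q\le2Q$ is divisible by all four. For each of these primes $p$, let $E_p$ be the part of $E(Q)$ lying in arcs $A_{a/q}(P,2Q)$ with $q\le2Q$ and $p\nmid q$. The four sets $E_p$ cover $E(Q)$.

Fix one of the primes and put $X=P/p$. Then
$$
Q^{3/4}/16\le X\le Q^{3/4}.
$$
If $Q_0$ is large enough, then $X\ge 1$ and $X^k\ge X^3>8Q^2$. By (3), the arcs of $\mathfrak M(X,2Q)$ are disjoint.

When $p\nmid q$, the map $\alpha\mapsto p^k\alpha$ stretches
$$
A_{a/q}(P,R)\quad\text{bijectively onto}\quad A_{p^ka/q}(X,R)\qquad(R=Q\text{ or }2Q),
$$
and $a\mapsto p^ka$ permutes the reduced residues modulo $q$. Distinct arcs thus go to disjoint arcs, and the map is injective on $E_p$.

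We claim that the image of $E_p$ avoids $\mathfrak M(X,Q)$. Let $\alpha\in E_p$ lie in $A_{a/q}(P,2Q)$, with $q\le 2Q$ and $p\nmid q$. If $p^k\alpha\in\mathfrak M(X,Q)$, then disjointness forces $q\le Q$ and $p^k\alpha\in A_{p^ka/q}(X,Q)$. This gives $\alpha\in A_{a/q}(P,Q)\subseteq\mathfrak M(P,Q)$, a contradiction.

Since $X\le Q$, the image of $E_p$ therefore lies in $\mathfrak m(X,Q)\subseteq\mathfrak m(X,X)$. By (1), a change of variable and Lemma 1,
$$
\int_{E_p}F_P(\alpha)^s\,d\alpha
\le\int_{E_p}F_X(p^k\alpha)^s\,d\alpha
\le p^{-k}\int_{\mathfrak m(X,X)}F_X(\gamma)^s\,d\gamma
\ll P^{-k}X^{-\delta}.
$$
As $X\gg Q^{3/4}$, summing over the four primes proves (5). ∎

## 5. Proof of the Theorem

Put $P=(\tau+\eta)^{1/k}+1$. Every solution counted by $N(\tau)$ has all $x_i\le P$, and $\tau P^{-k}\to1$ as $\tau\to\infty$. Define
$$
f_i(\alpha)=\frac1P\sum_{1\le x\le P}e(\alpha(x-\theta_i)^k),\qquad v(\beta)=\int_0^1e(\beta z^k)\,dz .
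$$
Then $|f_i|\le\min(1,F_P)$.

**Step 1: limits near rationals.** For fixed $\beta\in\mathbb R$ and a fixed rational $r\ne0$, we have
$$
f_i(\beta P^{-k})\to v(\beta),\qquad f_1(r+\beta P^{-k})\to0\qquad(P\to\infty). \tag{6}
$$
The first limit is the convergence of Riemann sums.

For the second, the coefficient of $x^{k-1}$ in $r(x-\theta_1)^k$ is the irrational number $-kr\theta_1$. Weyl's theorem gives
$$
\max_{M\le P}\Big|\sum_{1\le x\le M}e(r(x-\theta_1)^k)\Big|=o(P).
$$
The remaining factor $e(\beta P^{-k}(x-\theta_1)^k)$ has total variation at most $2\pi|\beta|$ on $[1,P]$. Partial summation completes the proof of (6).

**Step 2: the singular integral.** We recall the classical evaluation
$$
\int_{\mathbb R}v(\beta)^se(-\beta)\,d\beta=C . \tag{7}
$$
We have $v(\beta)=\int g(z)e(\beta z)\,dz$, where $g(z)=k^{-1}z^{1/k-1}$ on $(0,1]$ and $g=0$ elsewhere. For $|\beta|\ge1$, splitting at $z=1/|\beta|$ and integrating by parts gives $v(\beta)\ll|\beta|^{-1/k}$.

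Thus $v^s$ is integrable. Its inverse Fourier transform is continuous and equals the $s$-fold convolution of $g$ almost everywhere. By Euler's beta integral, that convolution is $Cz^{s/k-1}$ on $(0,1]$. Letting $z\to1$ from below gives (7).

**Step 3: a smoothed count.** Fix a smooth, compactly supported function $w:\mathbb R\to\mathbb R$, and put
$$
K(\alpha)=\int_{\mathbb R}w(z)e(-\alpha z)\,dz .
$$
Then $K$ is continuous and $K(\alpha)\ll_w(1+|\alpha|)^{-2}$. By Fourier inversion,
$$
\begin{aligned}
T(w)&:=P^{k-s}\sum_{1\le x_1,\dots,x_s\le P}w\Big(\sum_{i=1}^s(x_i-\theta_i)^k-\tau\Big)\\
&=P^k\int_{\mathbb R}f_1(\alpha)\cdots f_s(\alpha)\,K(\alpha)\,e(-\tau\alpha)\,d\alpha .
\end{aligned}
$$
We claim that
$$
T(w)\to C\int_{\mathbb R}w(z)\,dz\qquad(\tau\to\infty). \tag{8}
$$

Fix $Q\ge Q_0$ and let $\tau$ be large. We now regard $\mathfrak M(P,Q)$ and $\mathfrak m(P,Q)$ as subsets of $\mathbb R$. Apply Lemma 2 on each unit interval and use the decay of $K$. This shows that $\mathfrak m(P,Q)$ contributes $O_w(Q^{-3\delta/4})$ to $T(w)$.

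By (3), the arcs of $\mathfrak M(P,Q)$ are disjoint. On the arc centred at $r=a/q$, substitute $\alpha=r+\beta P^{-k}$. The total contribution of the arcs is
$$
\sum_{\substack{r=a/q\text{ reduced}\\ q\le Q}}\ \int_{-Q/q}^{Q/q}(f_1\cdots f_sK)(r+\beta P^{-k})\;e(-\tau r-\tau P^{-k}\beta)\,d\beta .
$$
The integrand is $O_w((1+|r|)^{-2})$, uniformly for large $\tau$. This bound is summable over the rationals with denominator at most $Q$, so dominated convergence applies to the sum and integral together.

By (6), only $r=0$ survives in the limit. Therefore
$$
\limsup_{\tau\to\infty}\Big|T(w)-K(0)\int_{-Q}^{Q}v(\beta)^se(-\beta)\,d\beta\Big|\ll_w Q^{-3\delta/4}.
$$
Now let $Q\to\infty$. Since $K(0)=\int w$, the evaluation (7) gives (8).

**Step 4: removing the smoothing.** Given $\varepsilon>0$, choose smooth, compactly supported functions
$$
w_-\le\mathbf 1_{(-\eta,\eta)}\le w_+
$$
whose integrals are within $\varepsilon$ of $2\eta$. Then
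$$
T(w_-)\le P^{k-s}N(\tau)\le T(w_+).
$$
Applying (8) and letting $\varepsilon\to0$, we find that $P^{k-s}N(\tau)\to2\eta C$. Since $P^{s-k}\sim\tau^{s/k-1}$, the Theorem follows. ∎
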